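# Centralized Matching with Mixed Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study randomized reporting in the Deferred Acceptance mechanism under complete information. Roth (1984) proved that every pure equilibrium with truthful proposers yields a stable matching. We show that this fails for mixed equilibria. Even when the stable matching is unique, an equilibrium in undominated strategies can leave a constant fraction of all pairs blocking, with probability one. We also show which parts of the classical theory extend to every mixed or correlated equilibrium.

## 1. Introduction

### 1.1. Overview

This paper determines whether stability survives randomized misreporting in a matching clearinghouse. The Deferred Acceptance algorithm (DA) of Gale and Shapley (1962) is stable for the preferences it is given, but its receiving side can gain by lying. The classical reassurance is due to Roth (1984): if proposers are truthful and receivers play a Nash equilibrium, the outcome is stable for the *true* preferences.

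Roth's theorem concerns pure strategies. Jackson (1992) stressed that an implementation result which ignores mixed equilibria may overlook undesirable outcomes. To our knowledge, it has not been determined whether this objection applies to DA. We settle the question. Throughout, firms propose and workers receive.

We have two findings. First, much of the classical structure extends to all mixed and correlated equilibria. Each equilibrium is bounded by a single stable matching: every realized outcome matches the same agents as that matching, and is weakly better for firms and weakly worse for workers (Proposition 1). Stability follows in familiar classes of markets, and whenever workers only truncate their lists (Proposition 2).

Second, stability itself does not extend. There are markets with $n$ agents on each side and a unique stable matching in which an undominated mixed equilibrium produces order $n^2$ blocking pairs with probability one (Proposition 3). Only three workers randomize, and the equilibrium survives small changes in utilities. No other stable mechanism restores stability in all equilibria, even if the designer knows firms' rankings (Proposition 4).

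Our constructions build on the *inter-linked cycles* of Fernandez, Rudov, and Yariv (2021), hereafter FRY. In their economy, a worker who does not know the state omits a firm from his list. The omission profits him in one state. In the other it hurts him and closes a rejection cycle for someone else. We show that no exogenous state is needed. Each worker's state can be the coin flips of other workers, and the links can be arranged so that everyone who flips a coin is willing to do so.

### 1.2. Related Literature

Roth (1984) and Gale and Sotomayor (1985) identify the pure equilibrium outcomes of DA with the stable matchings. Zhou (1991) and Klaus and Klijn (2016) study the game in which lists must be complete; our main negative result covers that game too. Kara and Sönmez (1996), Alcalde (1996), Ergin and Sönmez (2006), and Haeringer and Klijn (2009) implement stable matchings in pure strategies. Mezzetti and Renou (2012) treat mixed Nash implementation in abstract environments.

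Roth (1989) and FRY obtain unstable equilibria from uncertainty about others' rankings. In FRY, such equilibria can benefit all workers and change who is matched. We obtain instability with commonly known preferences, and we show that neither of those two effects can then occur.

Randomness has entered this literature in other ways. Roth and Vande Vate (1991), Pais (2008), and Yazıcı (2017) study mechanisms that randomize. Kojima (2006) allows mixed strategies over hospitals' capacities.

The closest precedent for Proposition 1 is Etesami and Srikant (2024). In a different game, where each proposer makes a single offer, they show that a mixed equilibrium can be rounded to a stable matching by giving each proposer the worst partner in his support. Our bounding matching is the analogue for DA, where receivers are the strategic side and report entire lists.

## 2. The Model

### 2.1. The Matching Market

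A *market* consists of finite sets of firms $F$ and workers $W$ with strict preferences. Each firm has a ranked list of the workers she finds acceptable. Each worker maximizes expected utility, receives $0$ if unmatched, and finds a firm acceptable if her utility to him is positive. All of this is common knowledge.

A firm and a worker *block* a matching if each prefers the other to his or her assignment. A matching is *stable* if no pair blocks it and nobody has an unacceptable partner. Stability refers to true preferences unless we say otherwise.

### 2.2. The Game and Equilibrium Concept

Agents submit lists simultaneously, and the clearinghouse runs firm-proposing DA. We use three standard facts, all in Roth and Sotomayor (1990).

- The outcome of DA and the set of proposals made do not depend on the order of proposals. Among the matchings that are stable for the submitted lists, the outcome is best for every firm and worst for every worker. There is also a *worker-optimal* stable matching, which is best for every worker and worst for every firm.
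- For any profile of lists, all stable matchings match the same agents (the Rural Hospital Theorem).
- Truth-telling is weakly dominant for firms.

In view of the last fact, firms are truthful throughout. A *correlated equilibrium* is a distribution over profiles of workers' lists such that no worker gains from any rule that replaces the list drawn for him by another. It is a *mixed equilibrium* if the lists are independent, and a *pure equilibrium* if they are deterministic. The benchmark is the following.

**Proposition 0** (Roth, 1984; Gale and Sotomayor, 1985). *The outcomes of pure equilibria are exactly the stable matchings.*

### 2.3. Reporting Strategies

A *truncation* is an initial segment, possibly all, of a worker's true list of acceptable firms. A list is *undominated* if no pure or mixed strategy weakly dominates it in the game among all agents. Any list that begins with the worker's favorite firm and contains only acceptable firms is undominated (Lemma 2 in the Appendix).

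We often use the fact that a worker never loses by moving to the top of his list the best firm among those that list him, provided she is acceptable (Lemma 1).

## 3. Motivating Example

We begin with a small market in which a mixed equilibrium is unstable more often than not.

**Example 1.** There are six firms $a_i,b_i$ and six workers $x_i,g_i$, where $i\in\{1,2,3\}$ and indices are taken modulo 3. Preferences run from best to worst, with utilities in parentheses. Unlisted partners are unacceptable.

$$
\begin{aligned}
a_i&:\ x_i,\ g_{i+1},\ g_i,\ x_{i-1} &\qquad x_i&:\ b_{i+1}\,(12),\ a_{i+1}\,(11),\ a_i\,(4),\ b_i\,(2)\\
b_i&:\ x_i,\ g_i &\qquad g_i&:\ b_i\,(3),\ a_{i-1}\,(2),\ a_i\,(1)
\end{aligned}
$$

Worker $x_i$ always receives offers from $a_i$ and $b_i$. The best firm that lists him is $a_{i+1}$, which we call his *prize*. His favorite $b_{i+1}$ does not list him, and serves only to make his reports undominated.

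Let each $g_i$ report truthfully. Let each $x_i$ independently submit

$$
\text{the safe list } (b_{i+1},a_i)\ \text{ with probability } \tfrac23,\qquad \text{the risky list } (b_{i+1},a_{i+1},b_i)\ \text{ with probability } \tfrac13 .
$$

All of these lists are undominated. Write $K$ for the set of indices $i$ such that $x_i$ submits the risky list. The table gives the outcomes. The remaining cases follow by rotating indices.

| $K$ | Probability | Partners of $x_1,x_2,x_3$ | Partners of $g_1,g_2,g_3$ | A blocking pair |
|---|---|---|---|---|
| $\emptyset$ | $8/27$ | $a_1,a_2,a_3$ | $b_1,b_2,b_3$ | none |
| $\{1\}$ | $4/27$ | $b_1,a_2,a_3$ | $a_1,b_2,b_3$ | $(a_1,x_1)$ |
| $\{1,2\}$ | $2/27$ | $a_2,b_2,a_3$ | $b_1,a_1,b_3$ | $(a_2,x_2)$ |
| $\{1,2,3\}$ | $1/27$ | $b_1,b_2,b_3$ | $a_3,a_1,a_2$ | $(a_1,x_1)$ |

When $K=\{1\}$, firm $a_1$ is rejected by $x_1$ and by $g_2$, who holds $b_2$, and she stops at $g_1$. When $K=\{1,2\}$, firm $a_1$ stops at $g_2$. Firm $a_2$ is then rejected by $g_3$ and $g_2$ and reaches $x_1$, who releases $b_1$ to $g_1$. When $K=\{1,2,3\}$, each $a_i$ stops at $g_{i+1}$. The outcome is unstable with probability $19/27$.

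To verify equilibrium, it suffices by symmetry to consider $x_1$ and $g_2$.

For $x_1$, we may assume that he ranks his prize $a_2$ first. All that remains is which of his two sure offers he keeps.

- If he keeps $a_1$, DA runs as under the safe list. Firm $a_2$ never proposes to him, and he gets $4$.
- If he keeps $b_1$, DA runs as under the risky list. He wins $a_2$ exactly when $x_2$ is risky and $x_3$ is safe, so he gets $\frac29\cdot 11+\frac79\cdot 2=4$.
- If he keeps neither, he can be matched only when $x_2$ is risky, since otherwise $a_2$ stays with $x_2$. He gets at most $11/3<4$.

Both of his lists are therefore best responses.

Worker $g_2$ gets his favorite unless $K$ is $\{2\}$, $\{1,2\}$, or $\{1,2,3\}$. In the first two events $x_3$ keeps $a_3$, so $x_2$ keeps $b_2$ whatever $g_2$ reports. In the first event $x_1$ also keeps $a_1$. Hence $g_2$ can gain only when $K=\{1,2,3\}$. There, $a_1$ is his only offer, so he must omit her to change the outcome. Doing so gains at most $1$ with probability $1/27$. It loses at least $1$ when $K=\{1,2\}$, which has probability $2/27$. The profile is a mixed equilibrium.

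Why is the blocking pair left standing? When $K=\{1,2\}$, worker $x_2$ turns down $a_2$ and ends up with the inferior $b_2$. His rejection lets $x_1$'s cycle close. He would like to take it back, but the same rejection wins him his own prize when $K=\{2,3\}$. This is the link that FRY create between two states of the world. Here the states are the choices of $x_1$ and $x_3$, each of whom faces the same trade-off. $\triangle$

## 4. Stable Equilibrium Outcomes

In this section we show that randomization can move outcomes in only one direction, and we give conditions under which it cannot move them at all.

**Proposition 1.** *For every market and every correlated equilibrium, there is a stable matching $\nu$ such that:*

1. *every outcome that occurs with positive probability matches the same agents as $\nu$;*
2. *every such outcome is weakly better than $\nu$ for each firm and weakly worse for each worker;*
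3. *each worker $w$ receives $\nu(w)$ with positive probability.*

The matching $\nu$ gives each worker the best acceptable offer he ever receives in equilibrium. He never rejects that firm, since he could move her to the top of his list at no cost. Hence no two workers share the same best offer. A counting argument then fixes the set of matched agents.

The matching $\nu$ need never be realized. In Example 1 it gives every $x_i$ his prize, although at most one of them wins at a time.

If the outcome is deterministic, part 3 says that it equals $\nu$, which is Roth's theorem. In general, no worker ever does better than his best stable partner, and the Rural Hospital Theorem holds across all realizations of all equilibria. The worker gains and the changes in employment found by FRY thus cannot come from randomization or correlation alone.

The bound also yields sufficient conditions for stability.

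**Proposition 2.** *Consider a correlated equilibrium such that either (1) the market's worker-optimal stable matching is Pareto efficient for firms, or (2) every list used is a truncation. Then the outcome is the worker-optimal stable matching with probability one.*

Condition (1) holds under the Sequential Preference Condition of Eeckhout (2000), because the unique stable matching is then the result of a serial dictatorship among firms. In particular, it holds when all pairs are mutually acceptable and one side shares a common ranking.

Condition (2) explains why Example 1 needs lists that skip desirable firms. Against truncations, a worker can secure his best stable partner by listing her alone. In the example, that deviation leaves $x_1$ unmatched whenever $x_2$ plays safe.

## 5. Fragility Results

Example 1 has several stable matchings, short lists, and a stable outcome some of the time. We now show that none of these features is needed.

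**Proposition 3.** *For every $m\ge1$, there is a market with $12m+15$ agents on each side, in which all pairs are mutually acceptable and the stable matching is unique, that has a mixed equilibrium with the following properties.*

1. *Every list used is complete and undominated, and only three workers randomize.*
2. *With probability one, the outcome has at least $2m^2$ blocking pairs.*
3. *An equilibrium with properties 1 and 2 exists for all utilities close enough to the given ones.*
4. *If the three workers privately observe suitable independent shocks to their utilities, which can be arbitrarily small and change no ranking, then a pure Bayesian Nash equilibrium has the same distribution of outcomes.*

The construction applies the linking idea a second time. On the route of each prize in Example 1 we insert a *relay*, a line of $m$ workers who all move up to their favorite firm when the prize passes through. Each relay worker also receives $m$ sure offers that he prefers to the firm he ordinarily holds. He rejects them all, because each rejected firm goes on to occupy a worker who would otherwise intercept the prize.

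These rejections pay off when the relay is triggered. They leave $m^2$ blocking pairs when it is not, and at least two of the three relays are always idle. Under truthful reporting, by contrast, the sure offers set every relay in motion. This is what makes the stable matching unique.

About $1/72$ of all pairs thus block the outcome when $m$ is large. Part 4 is a purification in the sense of Harsanyi (1973). It shows that Roth's theorem also fails in pure strategies once there is slight uncertainty about the *intensity* of preferences, even though all rankings remain commonly known.

Could another stable mechanism do better? A *stable mechanism* assigns to every profile of lists one matching that is stable for those lists. Suppose the designer knows firms' true lists, as with school priorities, so that only workers report. By Proposition 0, firm-proposing DA then implements the stable matchings in pure equilibrium. With mixed strategies, no stable mechanism does.

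**Proposition 4.** *Suppose there are at least six firms and nine workers. For every stable mechanism, there are preferences such that the game among workers has a Nash equilibrium, possibly mixed, whose outcome is unstable with probability at least $19/27$.*

A mechanism that agrees with firm-proposing DA on a certain set of profiles inherits Example 1. A mechanism that disagrees anywhere on that set has an unstable pure equilibrium. In that equilibrium, a worker could upset the outcome but would gain nothing by doing so, much like the interrupters of Kesten (2010).

These results have limits. Stable pure equilibria always exist alongside the ones we construct. Proposition 4 concerns deterministic mechanisms and imposes no dominance requirement. Finally, our equilibria use lists that demote attractive firms whose offers never arrive on the equilibrium path. Such lists are also the usual way to support a given stable matching in pure strategies. We do not claim that our equilibria survive refinements that select the worker-optimal stable matching, such as iterated dominance (Alcalde, 1996) or minimal dishonesty (Bailey and Tovey, 2021).

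## Appendix – Proofs

**Lemma 1.** *Fix all lists, and let worker $w$ move firm $f$ to the top of his list, adding her if necessary. If $f$ proposed to $w$ before the change, he is now matched with $f$. Otherwise the outcome is unchanged.*

**Proof.** Run DA with a fixed rule for the order of proposals. The two runs coincide until $f$ proposes to $w$. If she does, he keeps her for good under the new list. ∎

The next lemma is standard for domination by pure strategies (Gale and Sotomayor, 1985; Roth and Sotomayor, 1990). We include a proof that also covers mixtures.

**Lemma 2.** *Suppose there are at least two workers. A list $Q$ that begins with $w$'s favorite firm $f^*$ and contains only acceptable firms is undominated.*

**Proof.** For each list $Q'\ne Q$, we give reports of the others at which $Q$ is a best response and $Q'$ is strictly worse. No mixture that puts weight on $Q'$ can then dominate $Q$. Firms not mentioned submit empty lists.

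(a) If $Q'$ omits a firm $f$ on $Q$, let only $f$ list $w$. Then $Q$ yields $f$ and $Q'$ yields nothing. In the remaining cases, $Q'$ contains every firm on $Q$.

(b) If $Q'$ begins with $f\ne f^*$, let $f$ and $f^*$ rank $w$ first. Then $Q$ yields $f^*$ and $Q'$ yields $f$.

(c) Suppose $Q'$ begins with $f^*$ and contains a firm $f$ that is not on $Q$. Take another worker $w'$. Let $f$ report $(w,w')$, let $f^*$ report $(w',w)$, and let $w'$ report $(f,f^*)$. Under $Q$, worker $w$ rejects $f$, who displaces $f^*$, and he gets $f^*$. Under $Q'$ he gets $f$.

(d) Otherwise, both lists begin with $f^*$ and contain the same firms, but $Q$ ranks some $f'$ above some $f$ while $Q'$ reverses them. Use the reports in (c), and let $f'$ report $(w)$. Again $Q$ yields $f^*$ and $Q'$ yields $f$. ∎

The lemma also holds in a balanced market where all lists must be complete. Only (b) and (d) arise, and (b) works with any completion. In (d), let $f'$ rank second a third worker who ranks her first, and arrange all remaining agents in pairs who rank each other first.

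**Proof of Proposition 1.** Let $\Omega$ be the support of the equilibrium. Let $W^*$ be the set of workers who receive a proposal from an acceptable firm at some profile in $\Omega$. For $w\in W^*$, let $t(w)$ be his favorite among the firms that propose to him at some profile in $\Omega$.

A worker outside $W^*$ is never matched. Any partner would be unacceptable, so he would gain by always submitting the empty list.

A worker $w\in W^*$ never rejects $t(w)$ at a profile in $\Omega$. To see this, let him move $t(w)$ to the top of whichever list is drawn for him. By Lemma 1, he then gets $t(w)$ whenever she proposed to him, and his previous assignment otherwise. None of his equilibrium assignments is better than $t(w)$. The deviation therefore never hurts, and it strictly helps at any profile where he rejected her.

The map $t$ is injective. Suppose $t(w)=t(w')=f$ and $f$ prefers $w$ to $w'$. At some profile $f$ proposes to $w'$, so $w$ has rejected her there, a contradiction. Define $\nu$ by matching each $w\in W^*$ with $t(w)$ and leaving everyone else unmatched.

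Fix a profile in $\Omega$. Since $w$ does not reject $t(w)$, she ends with $w$ or with a worker she prefers. All $|W^*|$ firms in $t(W^*)$ are thus matched, while only workers in $W^*$ can be matched. Hence the matched agents are exactly those in $W^*\cup t(W^*)$. This proves part 1 and the claim about firms in part 2. The claim about workers follows from the definition of $t$. Part 3 holds because $t(w)$ proposes to $w$ at some profile and is not rejected.

It remains to show that $\nu$ is stable. Its pairs are mutually acceptable by construction. Suppose $f$ prefers $w$ to $\nu(f)$. Then she proposes to $w$ at some profile in $\Omega$. Indeed, if $\nu(f)$ is a worker, she proposes to $w$ before she proposes to $\nu(f)$. If not, she always exhausts her list. So either $f$ is unacceptable to $w$, or $w\in W^*$ and he weakly prefers $t(w)$ to $f$. In neither case do they block $\nu$. ∎

**Proof of Proposition 2.** Let $\bar\mu$ be the worker-optimal stable matching, and take $\nu$ from Proposition 1. Every outcome is weakly better than $\nu$, and hence than $\bar\mu$, for all firms. Under (1), every outcome must therefore equal $\bar\mu$.

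Assume (2). A worker $w$ who is matched in $\bar\mu$ is matched in $\nu$, and so in every outcome. His partner is always weakly worse than $\bar\mu(w)$. Every truncation he uses therefore contains $\bar\mu(w)$.

Now let one such worker $w$ deviate by listing only $\bar\mu(w)$. Against any profile in the support, $\bar\mu$ is stable for the submitted lists: its pairs list each other, and any reported blocking pair would be a true one. By the Rural Hospital Theorem, DA matches $w$, necessarily with $\bar\mu(w)$. His equilibrium payoff is thus at least his utility from $\bar\mu(w)$. As he never gets a better partner, he gets $\bar\mu(w)$ with probability one. Workers who are unmatched in $\bar\mu$ are always unmatched, by Proposition 1 and the Rural Hospital Theorem. ∎

**Proof of Proposition 3.** We first build a market $\mathcal M$ with short lists, and then complete them.

*Step 1: The market.* Start from Example 1. For each $i$, add a relay with workers $y_1,\dots,y_m,h_1,\dots,h_m$ and firms $p_1,\dots,p_m,c_1,\dots,c_m,d$. The three relays are disjoint, and we suppress the index $i$ on their members. Within relay $i$, write $p_0=a_{i+1}$.

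In $p_0$'s list, replace the last entry $x_i$ by $h_1,\dots,h_m,y_1$. In $x_i$'s preferences, replace $a_{i+1}$ by $p_m$, who becomes his prize and has utility $11$. The new agents' preferences are

$$
\begin{aligned}
p_k&:\ y_k,\ y_{k+1}\quad(1\le k<m) &\qquad y_k&:\ p_{k-1},\ c_1,\dots,c_m,\ p_k\\
p_m&:\ y_m,\ x_i & h_1&:\ c_1,\ d,\ p_0\\
c_k&:\ y_1,\dots,y_m,\ h_k & h_k&:\ c_k,\ p_0\quad(k\ge2)\\
d&:\ h_1 .
\end{aligned}
$$

Worker $y_k$ has utility $2$ for $p_{k-1}$, utility $1$ for $p_k$, and utilities in $(1,29/27)$ for the firms $c_j$. The utilities of $h_k$ are any consistent with his ranking. The market has $6m+6$ workers and $6m+9$ firms. Every firm that lists a worker is acceptable to him.

*Step 2: The stable matching is unique.* Run DA on the true lists. In each relay, $y_1$ keeps $c_1$ and rejects $p_1$. Each $y_k$ with $k\ge2$ in turn receives his favorite $p_{k-1}$ and rejects $p_k$, so $p_m$ reaches $x_i$. Each $c_k$ with $k\ge 2$ is rejected by all of $y_1,\dots,y_m$ and is held by $h_k$. Worker $h_1$ holds $d$.

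Every $x_i$ now has his prize, so he rejects $a_i$ and $b_i$, and $b_i$ goes to $g_i$. Each $a_{i+1}$ is then rejected by $g_{i+2}$, by $g_{i+1}$, and by $h_1,\dots,h_m$ in relay $i$. She is accepted by $y_1$, who releases $c_1$. Finally, $c_1$ travels to $h_1$, and $d$ is left unmatched.

Every worker ends with the best firm that lists him. DA gives each worker his worst stable partner, so there is no other stable matching.

*Step 3: The equilibrium.* Let $y_k$ submit $(p_{k-1},p_k)$ and let $h_k$ submit $(c_k,p_0)$. The workers $x_i$ and $g_i$ play as in Example 1, with the new prizes.

Under these lists, each $y_k$ initially holds $p_k$, and each $c_k$ ends with $h_k$. If $p_0$ enters the relay, she is rejected by every $h_k$ and accepted by $y_1$. Each $y_k$ then moves up to $p_{k-1}$, and $p_m$ proposes to $x_i$. If $p_0$ does not enter, no firm leaves the relay.

Thus, whatever the workers $x_i$ and $g_i$ report, they face the game of Example 1, and they are best responding. Each $h_k$ always gets his favorite. Relay $i$ is triggered exactly when $K=\{i,i+1\}$, which has probability $2/27$. Each $y_k$ therefore earns $29/27$.

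Consider a deviation by $y_k$ in relay $i$. By Lemma 1, we may assume that he ranks $p_{k-1}$ first. The firms $c_1,\dots,c_m,p_k$ always propose to him. The only other possible proposer is $p_{k-1}$, who arrives only after $p_0$ has been rejected by all of $h_1,\dots,h_m$. There are three cases, according to which sure offer he keeps.

- He keeps $p_k$. Then DA runs as in equilibrium.
- He keeps some $c_j$. Until $p_{k-1}$ arrives, $c_j$ does not propose to $h_j$, so $h_j$ does not reject $p_0$. Hence $p_{k-1}$ never arrives, and he earns less than $29/27$.
- He keeps none. Then he is matched only if $p_0=a_{i+1}$ leaves $x_{i+1}$, which requires $x_{i+1}$ to be risky. He earns at most $2/3$.

The profile is therefore an equilibrium. In every realization at least two relays are not triggered. In each of them, $y_k$ is matched with $p_k$ and $c_j$ with $h_j$, so all $m^2$ pairs $(c_j,y_k)$ block.

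*Step 4: Complete lists.* We use the standard device of reserve partners (see, e.g., Gonczarowski and Friedgut, 2013). Call the agents of $\mathcal M$ *old*. Add a worker $f^\circ$ for each old firm $f$ and a firm $w^\circ$ for each old worker $w$. Each side now has $12m+15$ agents. Fix an order of the added workers and an order of the added firms, and set

$$
\begin{aligned}
f&:\ \text{old list},\ f^\circ,\ \text{rest} &\qquad w^\circ&:\ w,\ \text{added workers in order},\ \text{rest}\\
w&:\ \text{old list},\ w^\circ,\ \text{rest} & f^\circ&:\ f,\ \text{added firms in order},\ \text{rest}.
\end{aligned}
$$

Raise $w$'s utilities for the firms on his old list by $1$. Give $w^\circ$ utility $1$, and give the rest utilities in $(0,1)$. Added workers have any positive utilities consistent with their rankings.

In a stable matching, each old agent does at least as well as with his or her reserve partner, who ranks that agent first. The pairs of old agents therefore form a stable matching of $\mathcal M$, which is unique, and the other old agents get their reserve partners. The remaining added agents have common rankings of one another, so they match assortatively. Uniqueness is preserved.

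Let each old worker $w$ extend every list he used by appending $w^\circ$ and then all remaining firms. Let added workers be truthful. All lists are complete, and they are undominated by Lemma 2.

Run DA in two phases. In the first, each $w^\circ$ proposes to $w$, and then old firms propose until all are held. Rejected added firms wait. No old firm $f$ goes past $f^\circ$, so this phase reproduces the game in $\mathcal M$. In the second phase, the waiting firms go down the common order of added workers. The number of waiting firms and the number of free added workers both equal the number of matched old pairs, so all waiting firms are absorbed. The old pairs thus have the same distribution as in Step 3, and the blocking pairs found there remain.

Suppose an old worker $w$ deviates. In the first phase, his list acts in $\mathcal M$ as the list of old firms that he ranks above $w^\circ$, or of all old firms he lists if he omits $w^\circ$. If he ends that phase holding a firm, the count above is unchanged and he receives no further offer. If he holds nobody, one added firm is left over in the second phase. Every other old worker rejects her, and $w$ gets at most $1$. His payoff is thus at most $1$ plus the payoff of a deviation in $\mathcal M$, so he does not gain.

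Suppose an added worker $f^\circ$ deviates. By Lemma 1, we may assume that he ranks $f$ first, so the first phase is unaffected. In the second phase, his offers are those rejected by earlier added workers. The firms he rejects go to later added workers, and then to old workers, who reject them. His list does not affect the offers he receives, so truth-telling is optimal. This proves parts 1 and 2.

*Step 5: Perturbations.* Let $q_i$ be the probability that $x_i$ is risky, and let $u_i$ be his utility. He is indifferent between his two lists if and only if

$$
q_{i+1}(1-q_{i+2})=\frac{u_i(a_i)-u_i(b_i)}{u_i(\text{prize})-u_i(b_i)} .
$$

At $q_1=q_2=q_3=1/3$, the Jacobian of the three left-hand sides is circulant, with determinant $(2/3)^3-(1/3)^3\ne0$. By the inverse function theorem, the system has a nearby solution for all nearby utilities. Every other deviation considered above is either strictly worse in expectation or, in each realization, no better than an equilibrium list. These comparisons survive small changes in utilities and probabilities. This proves part 3.

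For part 4, take any $\delta\in(0,1)$. Let each $x_i$ privately observe an independent shock $\xi_i$, uniform on $[-\delta/2,\delta]$, that is added to his utility from $a_i$. No ranking changes. Let him submit the risky list exactly when $\xi_i<0$, which has probability $1/3$. Every worker then faces the same distribution of reports as before. For $x_i$, keeping $a_i$ pays $\xi_i$ more than keeping $b_i$, and keeping neither is worse than keeping $b_i$. The threshold rule is therefore optimal. ∎

**Proof of Proposition 4.** Let $\varphi$ be a stable mechanism. Take the agents of Example 1 and three more workers $z_1,z_2,z_3$. Any further agents find nobody acceptable and submit empty lists. Give the firms the lists

$$
a_i:\ x_i,\ z_1,\ g_{i+1},\ z_2,\ g_i,\ z_3,\ x_{i-1};\qquad b_i:\ x_i,\ z_1,\ g_i .
$$

Let $\mathcal Q$ be the set of profiles of workers' lists in which only the six workers of Example 1 may submit nonempty lists.

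Suppose first that $\varphi$ agrees with firm-proposing DA on $\mathcal Q$. Give the six workers their utilities from Example 1, and let each $z_k$ find no firm acceptable. Empty lists are optimal for the $z_k$, and the six workers then face the game of the example. Its equilibrium is unstable with probability $19/27$.

Otherwise, at some $Q\in\mathcal Q$, the matching $\lambda=\varphi(Q)$ differs from the DA outcome $\mu$. Both are stable for $Q$, so some firm $f$ prefers $\mu(f)$ to $\lambda(f)$. By the Rural Hospital Theorem, $f$ is matched in both, and her two partners are among the six workers. Hence some $z=z_k$ lies strictly between $\mu(f)$ and $\lambda(f)$ on her list.

Let $z$ find only $f$ acceptable. Let every other worker $w$ find only $\lambda(w)$ acceptable, or no firm if he is unmatched in $\lambda$. Then $(f,z)$ blocks $\lambda$. We claim that $Q$ is nevertheless an equilibrium.

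Every worker other than $z$ gets his best assignment. Suppose some list gives $z$ the firm $f$ under $\varphi$. The resulting matching remains stable when that list is shortened to $(f)$. But $\mu$ is also stable for the profile in which $z$ reports $(f)$ and the others follow $Q$, because $f$ prefers $\mu(f)$ to $z$. Since $\mu$ leaves $z$ unmatched, this contradicts the Rural Hospital Theorem. So $z$ cannot gain, and $Q$ is a pure equilibrium with an unstable outcome. ∎
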